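# Products of three and four infinite sets in amenable groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a countably infinite amenable group. We prove that every subset of $G$ with positive upper density along a two-sided Følner sequence contains a product $B_1B_2B_3B_4$ of four infinite sets. This answers a question of Kra, Moreira, Richter and Robertson on products of three infinite sets. For one-sided Følner sequences, we show that the corresponding statement with two, three or four factors holds exactly when the FC-centre of $G$ has finite index.

## 1. Introduction

A sequence $(\Phi_n)$ of nonempty finite subsets of a group $G$ is *left Følner* if $|g\Phi_n\triangle\Phi_n|/|\Phi_n|\to0$ for all $g\in G$. It is *two-sided* if the same also holds with $\Phi_ng$ in place of $g\Phi_n$. The upper density of $A\subset G$ along it is $\limsup|A\cap\Phi_n|/|\Phi_n|$.

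Does every set of positive upper density contain a product $B_1\cdots B_k$ of $k$ infinite sets? The best previous results are the following.

* For $k=2$ and two-sided Følner sequences, the answer is yes in every countably infinite amenable group (Moreira, Richter and Robertson [MRR, Theorem 1.3]). Other two-fold patterns are treated in [CM, MP].
* For all $k$, the answer is yes in $\mathbb Z$ (Kra, Moreira, Richter and Robertson [KMRR1]). This was recently extended to all countably infinite abelian groups by Ackelsberg, Jamneshan and Shalom [AJS] and, independently, by Li and Su [LS].

Question 5.19 of [KMRR2] asks which amenable groups have the property for $k=3$. The introduction of [AJS] restates this as open, for two-sided Følner sequences and general $k$. It also raises the one-sided problem, referring to [KMRR2, Question 5.20]. To my knowledge, the case $k=3$ was known only for virtually abelian groups.

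**Theorem A.** *Let $G$ be a countably infinite group and $\mathsf m$ a two-sided invariant mean on $G$. If $\mathsf m(A)>0$, there are infinite sets $B_1,\dots,B_4\subset G$ with $B_1B_2B_3B_4\subset A$. In particular, this holds whenever $A$ has positive upper density along a two-sided Følner sequence.*

Merging two factors gives the case $k=3$.

The *FC-centre* $\Delta(G)$ is the normal subgroup of elements with finitely many conjugates.

**Theorem B.** *Let $G$ be a countably infinite amenable group.*

1. *If $[G:\Delta(G)]<\infty$, every set of positive upper density along a left Følner sequence contains a product of four infinite sets.*
2. *Otherwise, some set of density $1$ along a left Følner sequence contains no product of two infinite sets.*

Thus Question 5.19 is answered completely under both readings of "Følner sequence". I do not settle the two-sided problem for $k\ge5$.

**Method.** Our inductive step (Proposition 3.2) parallels that of Hernández, Kousek and Radić [HKR], who develop the progressive measures of [KMRR3]. They use one measure with several progressiveness properties, and build the sets one element at a time while keeping an event of positive measure.

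In a nonabelian group, the order in which the variables tend to infinity matters. For example, in the group of finitary permutations of $\mathbb N$, let $A=\{g:g(1)\text{ is even}\}$, and sample from $S_n$ with $n$ large. For fixed $g$ and random $h$, we almost always have $gh\in A\iff h\in A$. For fixed $h$ and random $g$, the event $gh\in A$ has probability near $1/2$, whatever $h$ is.

Our measure therefore has a separate coordinate for each order of limits, and one progressiveness property for each factor (§3). We represent it by independent random variables (§4), and prove positivity using Ramsey's theorem (§5).

**Conventions.** Write $[k]=\{1,\dots,k\}$. We work modulo null sets. "Uniform" means uniform on $[0,1]$, and a finite tuple of independent uniform variables may be coded as one. We use two standard facts.

**(F1)** Let $Z,Z'$ be standard Borel random variables. There is a uniform $u$, independent of $Z'$, such that $Z$ is a function of $(Z',u)$. One can take $u$ to be a function of $Z,Z'$ and one extra independent uniform variable. The extra variable is unnecessary if the conditional law of $Z$ given $Z'$ is atomless. This is the conditional quantile transform.

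**(F2)** If $Z_n\to Z$ in probability in $[0,1]^d$, all with the same law, then $\phi(Z_n)\to\phi(Z)$ in probability for every real Borel function $\phi$. This follows from Lusin's theorem.

## 2. Words and conditional independence

Fix $k$. A *letter* is a pair $(i,n)$ with $i\in[k]$ and $n\ge0$, and $i$ is its *slot*. The letters $p_i=(i,0)$ are *main*, and the others are *auxiliary*. A *word* is a possibly empty sequence of letters with distinct slots. Slots not used by a word are *free* in it.

An *array* is a countable family of $\{0,1\}$-valued random variables, indexed by words or by pairs (word, parameter). It is *symmetric* if its law is invariant under slot-preserving permutations of the letters. A *cylinder function* is a real function of finitely many of its variables. A letter is *fresh* if it is auxiliary and has not yet appeared in the computation at hand.

A *direction* $x$ consists of a class of variables, said to *avoid* $x$, and a substitution $\sigma_x$. Given a fresh letter, $\sigma_x$ replaces every variable by one avoiding $x$. We require
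$$|\mathbb E[KH]|^2\le\mathbb E[K\cdot\sigma_xK]\tag{2.1}$$
for all cylinder functions $K,H$ such that $|H|\le1$ and the variables of $H$ avoid $x$.

In a symmetric array, every letter $v$ defines a direction. A variable avoids $v$ if its word does not contain $v$, and $\sigma_v$ replaces $v$ by a fresh letter of the same slot. To check (2.1), use $N$ different fresh letters to write
$$\mathbb E[KH]=\mathbb E\Big[H\cdot\frac1N\sum_{n\le N}\sigma_v^{(n)}K\Big],$$
apply Cauchy–Schwarz, and let $N\to\infty$.

The next lemma is the usual box-norm argument; compare [G] and the Aldous–Hoover theory in [K].

**Lemma 2.1.** *Let $x_1,\dots,x_d$ be directions such that each $\sigma_{x_i}$ preserves the property of avoiding $x_j$, for all $j$. Let $\mathcal X$ be a set of variables closed under these substitutions. Let $\mathcal O$ be the set of variables avoiding at least one $x_i$. Then $\mathcal X$ and $\mathcal O$ are conditionally independent given $\mathcal X\cap\mathcal O$.*

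*Proof.* Let $F$ be a cylinder function of $\mathcal X$, and $H_i$ a cylinder function of variables avoiding $x_i$, all bounded by $1$. Applying (2.1) in each direction in turn gives
$$|\mathbb E[FH_1\cdots H_d]|^{2^d}\le\mathbb E[FF^*].$$
Here $F^*$ is the product of the $2^d-1$ functions obtained from $F$ by a nonempty subset of the substitutions. So $F^*$ is a function of $\mathcal X\cap\mathcal O$ bounded by $1$.

Now let $F$ be any measurable function of $\mathcal X$ with $|F|\le1$ and $\mathbb E(F\mid\mathcal X\cap\mathcal O)=0$. Approximate it in $L^1$ by cylinder functions $F_n$ bounded by $1$. Then $\mathbb E[F_nF_n^*]\le\|F_n-F\|_1\to0$, so $\mathbb E[FH_1\cdots H_d]=0$. The products $H_1\cdots H_d$ span a dense subspace of $L^2(\mathcal O)$. ∎

## 3. A progressive measure

Fix $G,\mathsf m,A$ as in Theorem A, and write $\mathsf m_g$ for the mean in the variable $g$. For $t\in G^k$, let $t^{i,g}$ be $t$ with its $i$-th coordinate replaced by $g$.

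The group $G^{k-1}$ acts on $G^k$ by
$$(ht)_i=h_{i-1}t_ih_i^{-1},\qquad h_0=h_k=1.$$
Its orbits are exactly the fibres of $t\mapsto t_1\cdots t_k$.

We construct random functions $Y_w:G^k\to\{0,1\}$, one for each word $w$, each depending only on the free slots of its word. Informally, $Y_{vw}$ is the limit of $Y_w$ as one variable tends to a random ultrafilter $v$. For a letter $v$ with slot $i$, put
$$I_v=(Y_w)_{v\notin w},\qquad O_v=(Y_{vw})_w,\qquad O_{i,g}=\big(t\mapsto Y_w(t^{i,g})\big)_w.$$
In the last two families, $w$ runs over the words in which $i$ is free. All these families take values in compact metrizable product spaces.

**Proposition 3.1.** *There are such random functions with $Y_\emptyset(t)=1_A(t_1\cdots t_k)$ and the following properties.*

* **(P1)** *The array $(Y_w(t))$ is symmetric.*
* **(P2)** *For $h\in G^{k-1}$, the families $(Y_w\circ h)_w$ and $(Y_w)_w$ have the same law.*
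* **(P3)** *For $v$ with slot $i$, bounded measurable $H$ and continuous $\varphi$,*
$$\mathbb E[H(I_v)\varphi(O_v)]=\mathsf m_g\,\mathbb E[H(I_v)\varphi(O_{i,g})].$$
* **(P4)** *For every finite set $L$ of letters, the $O_v$ with $v\in L$ are conditionally independent given $(I_v)_{v\in L}$.*

*Proof.* We induct on word length. Let $\mathcal F_n$ be generated by the $Y_w$ with $|w|\le n$. Let $I_v^n$ and $O_v^n$ be the parts of $I_v$ and $O_v$ consisting of such functions, and truncate $O_{i,g}$ to match. Thus $O^{n+1}_{i,g}$ is a function of $I_v^n$.

Suppose the truncated properties hold at stage $n$; stage $0$ is trivial. Define a probability measure $\nu_v$ by
$$\int\psi\,d\nu_v=\mathsf m_g\,\mathbb E\,\psi(I_v^n,O_{i,g}^{n+1})\qquad(\psi\text{ continuous}).$$
The law of $I_v^n$ does not depend on $g$. So the formula extends to $\psi=H\otimes\varphi$ with $H$ bounded measurable and $\varphi$ continuous. By (P3), the appropriate marginal of $\nu_v$ is the law of $(I_v^n,O_v^n)$.

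Given $\mathcal F_n$, sample $O_v^{n+1}$ from $\nu_v(\,\cdot\mid I_v^n,O_v^n)$, independently for different $v$. This rule preserves (P1). It preserves (P2) because $g\mapsto h_{i-1}gh_i^{-1}$ preserves $\mathsf m$.

Put $\mathcal C^n=\sigma(I_v^n:v\in L)$. By Lemma 2.1,
$$\mathcal F_n\text{ and }\mathcal C^{n+1}\text{ are conditionally independent given }\mathcal C^n.\tag{3.1}$$

For (P3), let $H$ be a bounded function of $I_v^{n+1}$ and put $H'=\mathbb E(H\mid\mathcal F_n)$. By (3.1) with $L=\{v\}$, $H'$ is a function of $I_v^n$. Since $I_v^{n+1}$ and $O_v^{n+1}$ are conditionally independent given $\mathcal F_n$,
$$\mathbb E[H\varphi(O_v^{n+1})]=\mathbb E[H'\varphi(O_v^{n+1})]=\mathsf m_g\mathbb E[H'\varphi(O_{i,g}^{n+1})]=\mathsf m_g\mathbb E[H\varphi(O_{i,g}^{n+1})].$$

For (P4), induction and (3.1) show that the $O_v^n$, $v\in L$, are conditionally independent given $\mathcal C^{n+1}$. The algebra $\mathcal C^{n+1}$ is generated by $\mathcal C^n$ together with a subfamily $C_v$ of $O_v^{n+1}$ for every letter $v$. Hence, given $\mathcal F_n\vee\mathcal C^{n+1}$, the $O_v^{n+1}$ are independent, and the conditional law of $O_v^{n+1}$ depends only on $(I_v^n,O_v^n,C_v)$. Integrating out the $O_v^n$ gives (P4). ∎

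Let $J$ be the probability that $Y_w=1$ for all $k!$ orderings $w$ of $p_1,\dots,p_k$. These $Y_w$ are constant functions.

**Proposition 3.2.** *If $J>0$, then $A$ contains a product of $k$ infinite sets.*

*Proof.* For finite sets $B_1,\dots,B_k$, let $\mathcal E$ be the following event: $Y_w(t)=1$ for every word $w$ in the main letters and every $t$ with $t_j\in B_j$ in all free slots $j$. When all the $B_j$ are empty, $\mathbb P(\mathcal E)=J$.

Suppose $\mathbb P(\mathcal E)>0$ and fix $i$. Let $\mathcal E_g$ be the event obtained by adding $g$ to $B_i$. The new conditions are finite in number, so there is a continuous indicator $\varphi$ with
$$1_{\mathcal E_g}=1_{\mathcal E}\,\varphi(O_{i,g}),\qquad 1_{\mathcal E}\le\varphi(O_{p_i}).$$
Put $H=\mathbb E(1_{\mathcal E}\mid I_{p_i})$. Since $O_{i,g}$ is a function of $I_{p_i}$, (P3) gives
$$\mathsf m_g\mathbb P(\mathcal E_g)=\mathbb E[H\varphi(O_{p_i})]\ge\mathbb E[H1_{\mathcal E}]=\mathbb E[H^2]>0.$$
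The mean $\mathsf m$ vanishes on finite sets, so $\mathbb P(\mathcal E_g)>0$ for some $g\notin B_i$.

Add elements in this way, cycling through the slots forever. At every stage, the condition for the empty word says that $B_1\cdots B_k\subset A$. ∎

## 4. Independent coordinates

Write $Y(t)=(Y_w(t))_w$. By (P2), its law depends only on $t_1\cdots t_k$. Define a symmetric array $X=(X_w)$ by
$$\mathbb E K(X)=\mathsf m_g\,\mathbb E K\big(Y(t^{i,g})\big)\tag{4.1}$$
for cylinder functions $K$. Since $\mathsf m$ is two-sided invariant, **the right side depends on neither $i$ nor $t$**. This is what allows different orders of limits to be compared.

For a letter $v$ with slot $i$, define a substitution $\iota_v$ on the variables whose words do not contain $v$. It sends $X_w$ to $X_{vw}$ if $i$ is free in $w$, and fixes $X_w$ otherwise. Write $\iota_i=\iota_{p_i}$ and $f=X_\emptyset$. Then
$$\mathbb Ef=\mathsf m(A),\qquad J=\mathbb E\prod_{\pi\in S_k}\iota_{\pi(1)}\cdots\iota_{\pi(k)}f.\tag{4.2}$$

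**Lemma 4.1.** *Each $\iota_v$ preserves joint laws. Moreover, each slot $i$ defines a direction: $X_w$ avoids it if $i$ is not free in $w$, and the substitution is $\iota_v$ for a fresh letter $v$ with slot $i$.*

*Proof.* Let $K$ be a cylinder function not involving $v$. Fix $t$ and put
$$K_g=K(Y(t^{i,g})),\qquad\bar K=\mathbb E\big[(\iota_vK)(Y(t))\mid I_v\big].$$
By (P3) and linearity, $\mathsf m_g\mathbb E[H'K_g]=\mathbb E[H'\bar K]$ for every bounded function $H'$ of $I_v$.

Variables in which $i$ is not free do not depend on $g$. So, for $H$ as in (2.1), formula (4.1) gives
$$\mathbb E[\iota_vK]=\mathbb E\bar K=\mathbb EK,\qquad\mathbb E[KH]=\mathbb E[H(Y(t))\bar K],$$
$$\mathbb E[K\cdot\iota_vK]=\mathsf m_g\mathbb E[K_g\bar K]=\mathbb E[\bar K^2].$$
Now (2.1) follows from Cauchy–Schwarz. ∎

A *type* is a pair $(S,U)$ of disjoint subsets of $[k]$. Types are ordered by componentwise inclusion. The type of a word consists of its set of free slots and the set of slots of its main letters. Let $\mathcal A_\alpha$ be generated by the $X_w$ of type at most $\alpha$. For $l\in S$, the map $\iota_l$ sends $\mathcal A_{S,U}$ into $\mathcal A_{S\setminus l,U\cup l}$ and fixes $\mathcal A_{S\setminus l,U}$. (We omit braces around singletons.)

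**Lemma 4.2.**

1. *$\mathcal A_\alpha$ is conditionally independent of $\bigvee_{\beta\not\ge\alpha}\mathcal A_\beta$ given $\bigvee_{\beta<\alpha}\mathcal A_\beta$.*
2. *Fix a nonempty $W\subset[k]$. Let $\mathcal O$ consist of the $X_w$ whose words omit some $p_j$ with $j\in W$. For $l\in W$, let $\mathcal X_l$ consist of the $\iota_lX_w$ with $w$ of type at most $(W^c\cup l,W\setminus l)$. Then $\mathcal X_l$ is conditionally independent of $\mathcal O\cup\bigcup_{j\in W\setminus l}\mathcal X_j$ given $\mathcal X_l\cap\mathcal O$.*

*Proof.* For (1), write $\alpha=(S,U)$ and apply Lemma 2.1 to the slots $i\in S$ and the letters $p_j$, $j\in U$.

For (2), first consider the corresponding variables of $Y(t^{l,g})$. The set $\mathcal X_l$ is closed under replacing any $p_j$, $j\in W$, by a fresh letter. By Lemma 2.1 for the array $Y$, it is conditionally independent of $(I_{p_j})_{j\in W}$ given $\mathcal X_l\cap\mathcal O$. Together with (P4), this proves the assertion for $Y(t^{l,g})$.

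The law of $\mathcal X_l$ in $Y(t^{l,g})$ does not depend on $g$. So (4.1), with $i=l$, extends to products $FK$ in which $K$ is a cylinder function and $F$ is any bounded measurable function of $\mathcal X_l$. Taking $F$ with $\mathbb E(F\mid\mathcal X_l\cap\mathcal O)=0$ transfers the assertion to $X$. ∎

**Definition.** For $d\in\{1,2\}$, a *$d$-system* consists of independent uniform variables $\theta_{S,U}$, indexed by the types with $S=\emptyset$ or $|S|\ge d$, and *copies* $\theta^l_{S,U}$ for $l\in S$. The *level* of $\theta_{S,U}$ is $U$, and that of $\theta^l_{S,U}$ is $U\cup l$. We require:

* **(T1)** $\theta^l_{S,U}$ is a function of the $\theta_\beta$ with $\beta\le(S\setminus l,U\cup l)$.
* **(T2)** The copies of level $W$ are independent and uniform, and are jointly independent of the $\theta_{S,U}$ with $U\not\supset W$.

Let $F$ be a function of the $\theta_\beta$ with $\beta\le(S,U)$, and let $l\in S$. Define $\iota_lF$ by replacing each argument $\theta_{S',U'}$ with $l\in S'$ by $\theta^l_{S',U'}$. Applying (T2) level by level shows that the new arguments are independent and uniform, so this is well defined. For an indicator function $f$ of the variables of level $\emptyset$, define $J$ by (4.2).

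**Proposition 4.3.** *The quantities $\mathbb Ef=\mathsf m(A)$ and $J$ above arise from a $1$-system.*

*Proof.* Attach an independent uniform variable $\varepsilon_w$ to every word. Enlarge the $\mathcal A_\alpha$ accordingly, and let $\iota_l$ act on the $\varepsilon_w$ by the same rule. Both parts of Lemma 4.2 hold trivially for the $\varepsilon_w$, and hence for the pairs $(X_w,\varepsilon_w)$.

Every type is the type of some word, so $\mathcal A_\alpha$ is now conditionally atomless over $\bigvee_{\beta<\alpha}\mathcal A_\beta$. By (F1), it is generated by that algebra and a uniform variable $\theta_\alpha$ independent of it. By Lemma 4.2(1), the $\theta_\alpha$ are independent.

Put $\theta^l_{S,U}=\iota_l\theta_{S,U}$. Then (T1) holds, and $\iota_l$ acts by the stated substitution. For $U=W\setminus l$, the family $(\theta_{S,U})_{S\ni l}$ is independent of the other $\theta_\beta$. Applying $\iota_l$, the variables $(\theta^l_{S,U})_{S\ni l}$ are independent, uniform, and independent of $\mathcal X_l\cap\mathcal O$. Lemma 4.2(2) now gives (T2). ∎

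## 5. Positivity

By Propositions 3.2 and 4.3, Theorem A follows from the next statement.

**Proposition 5.1.** *In a $1$-system with $k=4$, if $\mathbb Ef>0$ then $J>0$.*

### 5.1. Removing the singletons

In a $d$-system, write $\xi_W=\theta_{\emptyset,W}$. By (T1), the copies with $|S|=d$ are functions of the $\xi$'s. Let $a_W$ list those of level $W$. By (F1), we can write
$$\xi_W=E_W\big((\xi_{W'})_{W'\subsetneq W},\,a_W,\,u_W\big),\qquad u_\emptyset=\xi_\emptyset.\tag{5.1}$$
Here $u_W$ is uniform and independent of the other arguments. It is a function of $(\xi_{W'})_{W'\subset W}$ and its own extra independent variable.

Consequently, (T2) remains true when $u_W$ is counted as a variable of level $W$. Moreover, the entries of all the $a_W$, the $u_W$, and the $\theta_{S,U}$ with $S\ne\emptyset$ form an independent uniform family.

**Lemma 5.2.** *Given a $1$-system and $f$, there are a $2$-system and an indicator $\tilde f$ with the same mean and the same $J$.*

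*Proof.* Let a tilde denote the replacement of every $\theta_{i,U}$ by its unique copy $\theta^i_{i,U}$. For each $W$, let $\mathcal T_W$ consist of the $\theta_{S,U}$ and $u_U$ with $U\subset W$, omitting the $\theta_{i,U}$ with $i\in W$. By (5.1) and the independence just noted, the replacement preserves the law of $\mathcal T_W$. In particular, $\tilde F$ is well defined whenever $F$ is a function of the variables below a single type.

The new system keeps the $\theta_{S,U}$ with $|S|\ge2$, and has
$$\xi'_W=\big(u_W,(\theta^i_{i,W})_{i\notin W}\big).$$
Its copies are the tildes of the old copies with $|S|\ge2$. Property (T1) follows from (5.1).

For (T2), it suffices to compare the new copies of level $W$ with the new variables of levels $U\subsetneq W$. All of these are tildes of the following functions of $\mathcal T_W$:

* the old copies of level $W$ with $|S|\ge2$;
* the $u_U$, the $\theta_{S,U}$ with $|S|\ge2$, the $\theta_{i,U}$ with $i\notin W$, and the $\theta^i_{i,U}$ with $i\in W$.

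By the old (T2), the first group is an independent uniform family, independent of the second. This gives the new (T2).

The new operators $\iota'_l$ satisfy $\iota'_l\tilde F=\widetilde{\iota_lF}$, by direct substitution. Finally, each $\iota_{\pi(1)}\cdots\iota_{\pi(k)}f$ is a function of the $\xi$'s alone, so the tilde does not change it. ∎

### 5.2. A Ramsey lemma

The following is modelled on Shelah's cube lemma [S]. Write $|D|$ for Lebesgue measure.

**Lemma 5.3.** *Given a finite set $I$, an integer $q\ge1$ and $\epsilon>0$, there is $N$ with the following property.*

*Let $Q_i$, $i\in I$, be standard probability spaces. For $x\in Q_i$ and $\mathbf y=(y_j^1,\dots,y_j^q)_{j\in I}\in\prod_jQ_j^q$, let $D_i(x;\mathbf y)\subset[0,1]$ be jointly measurable sets that do not depend on the $i$-th block of $\mathbf y$.*

*Take independent samples $x_i^1,\dots,x_i^N\in Q_i$. Call $\mathbf y$ a selection if each of its blocks is a subsequence of the corresponding sample. Suppose that, with positive probability, $|D_i(x_i^n;\mathbf y)|>\epsilon$ for all $i,n$ and all selections $\mathbf y$. Then a set of $\mathbf y$ of positive product measure satisfies*
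$$\Big|\bigcap_{r=1}^qD_i(y_i^r;\mathbf y)\Big|>0\qquad\text{for every }i\in I.\tag{5.2}$$

*Proof.* Choose $M$ with $M\epsilon\ge q$. Among any $M$ subsets of $[0,1]$ of measure greater than $\epsilon$, some $q$ have an intersection of positive measure.

Fix samples satisfying the hypothesis. Colour each element of $\binom{[N]}q^I$ by the set of $i$ for which its selection satisfies the inequality in (5.2). For large $N$, the product Ramsey theorem [GRS] gives $M$-element sets $M_i\subset[N]$ such that $\prod_i\binom{M_i}q$ is monochromatic. Fixing all blocks but the $i$-th and using the first paragraph, we see that this colour contains $i$.

Hence some selection satisfies (5.2). There are finitely many choices of indices, so one fixed choice works with positive probability. Its selection has the product law. ∎

### 5.3. Proof of Proposition 5.1

By Lemma 5.2, we may work in a $2$-system with $k=4$. We use (5.1) for this system. From now on $S$ and $C$ denote two-element subsets of $[4]$. Put
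$$\mathbf b_S=(\theta_{S,U})_{U\subsetneq S^c},\qquad\mathbf a_S^i=(\theta^i_{S,U})_{U\subsetneq S^c}\quad(i\in S),\qquad\mathbf u=(u_\emptyset,u_1,\dots,u_4).$$
Let $\mathbf a,\mathbf b$ collect these vectors in $[0,1]^3$. All entries of $(\mathbf a,\mathbf b,\mathbf u)$ are independent and uniform.

For $l\ne j$, define
$$R_j=\int\iota_jf\,d\theta_{j^c,j},\qquad\tau_{lj}=\theta^l_{j^c,\emptyset},\qquad\gamma_{lj}=\iota_lR_j.$$
With $C=\{j,l\}^c$ and suitable Borel maps $T_{lj}$, we have
$$\begin{aligned}
\xi_j&=E_j\big(\xi_\emptyset,(\theta^j_{S,\emptyset})_{S\ni j},u_j\big),\\
\tau_{lj}&=T_{lj}\big(\xi_\emptyset,\xi_l,\theta_{C,\emptyset},\theta_{C,l}\big),\\
\gamma_{lj}&=R_j\big(\xi_\emptyset,\xi_j,\tau_{lj},(\iota_l\theta_{S,\emptyset},\iota_l\theta_{S,j})_{S\subset j^c}\big).
\end{aligned}\tag{5.3}$$
Fix $[0,1]$-valued Borel representatives. Then (5.3) defines $\gamma_{lj}(\mathbf a,\mathbf b,\mathbf u)$ everywhere. It depends on $\mathbf b$ only through $\mathbf b_C$, and does not depend on $(\mathbf a_C^i)_{i\in C}$.

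**Step 1: continuity in probability.** Call a law for $(\mathbf a,\mathbf b,\mathbf u)$ *admissible* if every entry is uniform, and the entries of $\mathbf u$ and the triples
$$\big(\theta_{S,U},(\theta^i_{S,U})_{i\in S}\big),\qquad U\subsetneq S^c,$$
are mutually independent. Any dependence within a triple is allowed. The *diagonal law*, in which $\mathbf a_S^i=\mathbf b_S$ for all $S$ and $i$, is admissible.

We claim that under any admissible law, each argument list in (5.3) is an independent uniform family. This is clear for $E_j$. Hence $\xi_j$ is uniform and independent of $\xi_\emptyset$. Since $\xi_l$ involves only pairs containing $l$, the claim follows for $T_{lj}$.

By (T2), $\tau_{lj}$ is uniformly distributed as a function of $(u_l,\theta_{C,l})$, for almost every value of
$$\big(\xi_\emptyset,(\theta^l_{S,\emptyset})_{S\ni l},\theta_{C,\emptyset}\big).$$
Under an admissible law, this displayed list is independent and uniform. The pair $(u_l,\theta_{C,l})$ is independent of it and of the other arguments of $R_j$, jointly. So $\tau_{lj}$ is uniform and independent of those other arguments. They are themselves independent and uniform, because $\xi_j$ involves only pairs containing $j$. This proves the claim.

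Three applications of (F2) now show the following. If random vectors $(\mathbf a,\mathbf b,\mathbf u)$ with admissible laws converge in probability to one with an admissible law, then the corresponding $\gamma_{lj}$ converge in probability.

**Step 2: positivity on the diagonal.** We show that under the diagonal law,
$$\mathbb P(\gamma_{lj}>0\text{ for all }l\ne j)>0.\tag{5.4}$$

Put $z=(\xi_\emptyset,(\theta_{S,\emptyset})_S)$ and $\omega_j=(u_j,(\theta_{S,j})_{S\subset j^c})$. These five vectors are independent. On the diagonal, each $\tau_{ji}$ is a function of $(z,\omega_j)$, and
$$\gamma_{lj}=\rho_j(\tau_{lj},z,\omega_j)$$
for a function $\rho_j$ that does not depend on $l$.

Let $\bar f(z,x_1,\dots,x_4)$ be the integral of $f$ over $\theta_{[4],\emptyset}$, with $x_j$ in place of $\theta_{j^c,\emptyset}$. For almost every $z$, the variables $(\tau_{ji})_{i\ne j}$ are independent and uniform, and
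$$\mathbb E\big[\rho_j(x_j,z,\omega_j)\mid\tau_{ji}=x_i\ (i\ne j)\big]=\bar f(z,x_1,\dots,x_4)\quad\text{for a.e. }x.\tag{5.5}$$

To see this, return to the $2$-system itself. There $\iota_jz$ has the law of $z$ and is independent of $(\omega_j,\theta_{j^c,\emptyset})$. The $\tau_{ji}$ are the same functions of $(\iota_jz,\omega_j)$, and $R_j=\rho_j(\theta_{j^c,\emptyset},\iota_jz,\omega_j)$. Also, $\iota_jf$ is $f$ evaluated at the independent uniform arguments
$$\iota_jz,\qquad\theta_{j^c,\emptyset},\qquad(\tau_{ji})_{i\ne j},\qquad\theta^j_{[4],\emptyset}.$$
Only the last of these depends on $\theta_{j^c,j}$. Conditioning on the others gives (5.5).

Since $\mathbb Ef>0$, a set of $z$ of positive measure has $\int\bar f(z,x)\,dx>0$. Fix a typical such $z$, and choose $\epsilon>0$ so that $\{x:\bar f(z,x)>\epsilon\}$ has measure $\delta>0$.

By (F1), write $\omega_j$ as a function of $(\tau_{ji})_{i\ne j}$ and an independent uniform variable $s_j$. Apply Lemma 5.3 with $I=[4]$ and $q=3$, letting the $j$-th block of $\mathbf y$ stand for $(\tau_{lj})_{l\ne j}$, and put
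$$D_j(x;\mathbf y)=\{s_j:\rho_j(x,z,\omega_j)>0\}.$$
This set does not depend on the $j$-th block. By (5.5), its measure is at least the corresponding value of $\bar f$.

By Jensen's inequality, applied in each coordinate, a random $N\times N\times N\times N$ grid lies in $\{\bar f>\epsilon\}$ with probability at least $\delta^{N^4}$. So the hypothesis of the lemma holds. Given $z$, the twelve $\tau_{lj}$ and the four $s_j$ are independent and uniform. Hence (5.2) gives (5.4).

**Step 3: leaving the diagonal.** Return to the $2$-system. Let $U=S^c=\{j,l\}$. Using (5.1), write
$$\iota_l\iota_jf\cdot\iota_j\iota_lf=\Psi_S(\mathbf b_S,\theta_{S,U};\mathbf a,\mathbf u,u_U),$$
where $\Psi_S$ is $\{0,1\}$-valued. Only copies of level contained in $U$ enter through $\mathbf a$, so $\Psi_S$ does not depend on the block $(\mathbf a_S^i)_{i\in S}$.

For $i\in S$, applying $\iota_i$ gives
$$\Psi_S(\mathbf a_S^i,\theta^i_{S,U};\mathbf a,\mathbf u,u_U).\tag{5.6}$$
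This is a function of the $\xi$'s, so the fourth operator fixes it. Hence $J$ is the probability that the twelve variables (5.6) all equal $1$.

The function $\iota_l\iota_jf$ is $\iota_jf$ evaluated at the arguments of $R_j$ in (5.3) and at one further argument, $\theta^l_{j^c,j}$. By (T2), the copies $\theta^l_{j^c,j}$ and $\theta^j_{l^c,l}$ are independent, uniform, and independent of $(\mathbf a,\mathbf b,\mathbf u)$. Conditioning on $(\mathbf a,\mathbf b,\mathbf u)$ therefore gives, almost everywhere,
$$\iint\Psi_S(\mathbf b_S,y;\mathbf a,\mathbf u,s)\,dy\,ds=\gamma_{lj}\gamma_{jl}.$$
For fixed $\mathbf u$, define
$$D_S(\mathbf x;\mathbf a)=\Big\{s:\int\Psi_S(\mathbf x,y;\mathbf a,\mathbf u,s)\,dy>0\Big\}.$$
Then, almost everywhere,
$$|D_S(\mathbf b_S;\mathbf a)|\ge\gamma_{lj}\gamma_{jl}.\tag{5.7}$$

By (5.4), there is $\epsilon>0$ such that, with positive probability, all diagonal values $\gamma_{lj}$ exceed $2\sqrt\epsilon$. Take $N$ from Lemma 5.3 for this $\epsilon$, with $q=2$ and $I$ the set of the six pairs. For $\eta>0$, put
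$$\mathbf x_S^n=\mathbf b_S+\eta\,\mathbf r_S^n\pmod1,\qquad1\le n\le N,$$
where the $\mathbf r_S^n$ are new independent uniform points of $[0,1]^3$.

Take any selection from these points as $\mathbf a$, and one point for each $S$ in place of $\mathbf b_S$. The resulting vector has an admissible law and converges in probability to the diagonal vector as $\eta\to0$. There are finitely many such choices. By Step 1, for small $\eta$ there is a positive probability that all the $\gamma_{lj}$ exceed $\sqrt\epsilon$ for all choices simultaneously.

The joint law of $\mathbf u$ and the $\mathbf x_S^n$ is absolutely continuous. So the same event has positive probability when the $\mathbf x_S^n$ are independent and uniform. Neither side of (5.7) depends on the block of $\mathbf a$ indexed by $S$, so each use of (5.7) involves only distinct sample points and holds almost surely.

Thus the hypothesis of Lemma 5.3 holds for a set of $\mathbf u$ of positive measure. We conclude that, for a set of $(\mathbf a,\mathbf u)$ of positive measure,
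$$\Big|\bigcap_{i\in S}D_S(\mathbf a_S^i;\mathbf a)\Big|>0\qquad\text{for all six pairs }S.$$
The six variables $u_{S^c}$ and the twelve variables $\theta^i_{S,S^c}$ are independent, uniform, and independent of $(\mathbf a,\mathbf u)$. So with positive probability, all the variables (5.6) equal $1$.

Hence $J>0$. This proves Proposition 5.1 and Theorem A. ∎

**Remark.** Only §5.3 uses $k=4$. For larger $k$, Step 1 would involve maps $E_W$ with $|W|\ge2$. Their arguments involve two copies of one variable, so they need not keep their joint law on the diagonal.

## 6. Proof of Theorem B

Write $\Delta=\Delta(G)$.

**(1)** A limit point of the Følner averages gives a left-invariant mean $\mathsf m$ with $\mathsf m(A)>0$. After a left translation of $A$, we may assume $\mathsf m(A\cap\Delta)>0$.

Fix $h\in\Delta$. The sets $P_c=\{x:xhx^{-1}=c\}$, for $c$ conjugate to $h$, form a finite partition of $G$. For every $E\subset G$,
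$$Eh=\bigsqcup_c c\,(E\cap P_c),$$
so $\mathsf m(Eh)=\mathsf m(E)$. The normalized restriction of $\mathsf m$ to the infinite group $\Delta$ is therefore two-sided invariant. Apply Theorem A to $A\cap\Delta$.

**(2)** Let $(\Phi_n)$ be a left Følner sequence. Let $H_1\subset H_2\subset\cdots$ be finite symmetric sets that contain the identity and exhaust $G$. Choose $g_n$ inductively so that

* (a) $g_nhg_n^{-1}\notin\Phi_n^{-1}\Phi_n$ for all $h\in H_n\setminus\Delta$;
* (b) $\Phi_ng_n\cap\Phi_jg_jH_n\Delta=\emptyset$ for all $j<n$.

The excluded values of $g_n$ lie in finitely many left cosets of subgroups of infinite index, namely $\Delta$ and the centralizers of elements outside $\Delta$. These cosets are null for any left-invariant mean, so a choice exists.

The sequence $(\Phi_ng_n)$ is left Følner, and $A=\bigcup_n\Phi_ng_n$ has density $1$ along it. By (b), $A$ meets each coset of $\Delta$ in a finite set.

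Fix $h\notin\Delta$. Suppose $x\in\Phi_ng_n$ and $xh\in\Phi_{n'}g_{n'}$, with $h\in H_{\max(n,n')}$. Then (b) forces $n=n'$, which contradicts (a). Hence $\{x\in A:xh\in A\}$ is finite.

Finally, suppose $BC\subset A$ with $B$ infinite. For $c,c'\in C$, every $x\in Bc$ satisfies $x\in A$ and $xc^{-1}c'\in A$. So $c^{-1}c'\in\Delta$. For $b\in B$, the set $bC$ therefore lies in $A$ and in a single coset of $\Delta$. Thus $C$ is finite. ∎

Counterexamples for other product patterns appear in [CM, §6].
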